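\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}

\begin{document}
\title{Exact products of groups and the torsion-free rank formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A product $G=AB$ of two subgroups is exact if $A\cap B=1$. If $G=AB$
has finite torsion-free rank $r_0(G)$, then
$r_0(G)\le r_0(A)+r_0(B)-r_0(A\cap B)$, and the rank formula is the
assertion that equality holds. It is known to be true for
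soluble-by-finite groups of finite abelian section rank. We show that it
is false in general, even for exact products which are both hyperabelian
and locally soluble, and we determine all possible values of the four
ranks. These results follow from a realisation theorem: a countable group
$\Gamma$ is the quotient of a regular group of affine transformations
over $\F_p$ by a normal $p$-subgroup if and only if every element of
finite order in $\Gamma$ is a $p$-element. The rank formula for soluble
groups is not decided here.
\end{abstract}

\section{Introduction}

A group $G$ is the \textit{product} of its subgroups $A$ and $B$ if
$G=AB$, and the product is \textit{exact} if $A\cap B=1$. A group has
\textit{finite torsion-free rank} if it has a finite subnormal series
whose factors are periodic or infinite cyclic. The number $r_0(G)$ of
infinite cyclic factors does not depend on the series. This invariant
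behaves in many ways like a dimension, so for a product $G=AB$ of finite
torsion-free rank one expects the \textit{rank formula}
\begin{equation}\label{eq:rank}
r_0(G)=r_0(A)+r_0(B)-r_0(A\cap B).
\end{equation}

Finiteness conditions of this kind are a central theme in the theory of
infinite factorised groups. Lennox and Roseblade \cite{LR} and Zaitsev
\cite{Zai} proved that a soluble product of two polycyclic groups is
polycyclic. Sysak \cite{Sys89} and Wilson \cite{Wil89} obtained the
corresponding theorems for several rank conditions, finite torsion-free
rank among them. The formula \eqref{eq:rank} holds for soluble-by-finite
groups of finite abelian section rank; see \cite{Wil85} and
\cite[Chapter~4]{AFG92}. For an arbitrary product $G=AB$ of finite
torsion-free rank, Amberg, Franciosi and de Giovanni \cite{AFG91} proved
that
\begin{equation}\label{eq:ineq}
r_0(G)\le r_0(A)+r_0(B)-r_0(A\cap B).
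\end{equation}
These works leave open whether \eqref{eq:ineq} is always an equality, and
we know of no later answer. The difficulty lies in the periodic normal
subgroups. Factoring out such a subgroup does not change the ranks of
$G$, $A$ and $B$, but it may enlarge the intersection of the factors.

The aim of this paper is to show that this enlargement can be as large as
possible. For every countable torsion-free group $\Gamma$ we construct an
exact product $G=AB$ and a homomorphism $G\to\Gamma$ which maps
\textit{both} $A$ and $B$ onto $\Gamma$, and whose kernel is a locally
finite $p$-group. For $\Gamma=\Z$ we get
\[
r_0(G)=r_0(A)=r_0(B)=1\quad\text{and}\quad A\cap B=1,
\]
so \eqref{eq:rank} fails. This group is locally soluble. It is also
\textit{hyperabelian}, that is, it has an ascending series of normal
subgroups with abelian factors.

Our groups come from regular affine actions. The passage from such
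actions to factorised groups is due to Sysak \cite{Sys82,Sys89}, and the
same objects are now studied under the name of braces \cite{Rump}. The
classical examples arise from radical rings. These cannot violate
\eqref{eq:rank}: by a theorem of Amberg and Dickenschied \cite{AD}, if the
adjoint group of a radical ring has finite torsion-free rank, then its
additive group has the same rank. We therefore use infinitely many rings,
arranged so that the adjoint group of each maps onto the additive group
of the next. A single step rests on the relation between commutative
radical rings and abelian regular affine groups described by Caranti,
Dalla Volta and Sala \cite{CDS}. Its use of a quadratic map is close to
the construction of Heged\H{u}s \cite{Heg} and to the asymmetric product
of Catino, Colazzo and Stefanelli \cite{CCS}.

The material is arranged in four further sections. Section~2 recalls how
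an affine action, recorded as an affine triple, gives rise to a
factorised group.

Section~3 introduces coverings of affine triples. We show that an
equivariant quadratic map can always be extended to a covering, and
deduce that a sequence of quadratic maps which gradually collapses an
affine space onto one free orbit produces a regular affine action.

In Section~4 we construct such sequences from the group algebra
$\F_p\Gamma$. This gives Theorem~\ref{thm:real}, which characterises the
countable groups that are quotients of regular affine groups over $\F_p$
by normal $p$-subgroups.

Section~5 returns to groups of finite rank. Theorem~\ref{thm:counter} is
the counterexample described above, and Theorem~\ref{thm:range} shows
that \eqref{eq:ineq} and the monotonicity of $r_0$ are the only
restrictions on the four ranks. Our construction gives no bound on the
derived length, and the soluble case is stated there as a problem. Among
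the results quoted above only \eqref{eq:ineq} is used in a proof, namely
in one implication of Theorem~\ref{thm:range}.

\section{Affine triples and factorised groups}

Throughout, $p$ is a fixed prime, and all vector spaces, affine spaces
and algebras are over $\F_p$. They may have infinite dimension.

An \textit{affine triple} $\T=(A,V,\delta)$ consists of a group $A$, a
left $\F_pA$-module $V$, and a mapping $\delta\colon A\to V$ such that
\[
\delta(ab)=\delta(a)+a\,\delta(b)\qquad\text{for all }a,b\in A.
\]
The rule $a*v=\delta(a)+av$ then defines an action of $A$ on $V$ by affine
transformations, and $\delta(A)$ is the orbit of $0$. Conversely, an affine
action of $A$ on an affine space becomes an affine triple as soon as a
base point is chosen as the origin. We call $\T$ \textit{injective} if
$\delta$ is injective, which means that the stabiliser of $0$ is trivial.
We call $\T$ \textit{regular} if $\delta$ is bijective, which means that
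the affine action is regular.

We write $(A,V,\delta)\le(A',V',\delta')$ if $A$ is a subgroup of $A'$,
$V$ is an $A$-submodule of $V'$, and $\delta'$ extends $\delta$. The union
of an ascending chain of affine triples is again an affine triple.

An \textit{exact triple factorisation of characteristic $p$} of a group
$G$ consists of subgroups $A$, $B$ and an elementary abelian normal
$p$-subgroup $M$ with
\[
G=AB=AM=BM\quad\text{and}\quad A\cap B=A\cap M=B\cap M=1.
\]
The next statement is Sysak's construction; compare
\cite[Chapter~6]{AFG92}. Its proof is short enough to be given in full.

\begin{proposition}\label{prop:fact}
Let $(A,V,\delta)$ be an affine triple and let $G=V\rtimes A$. Then
$B=\{(\delta(a),a): a\in A\}$ is a complement to $V$ in $G$, and $A\cap B$
is the stabiliser of $0$ in the affine action. If $\delta$ is surjective,
then $G=AB$. In particular, a regular triple yields an exact triple
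factorisation of $G$ of characteristic $p$ with $M=V$.
\end{proposition}

\begin{proof}
The identity satisfied by $\delta$ says that $a\mapsto(\delta(a),a)$ is a
homomorphism, so its image $B$ is a complement to $V$. An element
$(\delta(a),a)$ lies in $A$ precisely when $\delta(a)=0$. If $\delta$ is
surjective, then every element of $G$ has the form
\[
(\delta(a),a')=(\delta(a),a)(0,a^{-1}a').
\]
Hence $G=BA$, and taking inverses gives $G=AB$.
\end{proof}

\begin{example}\label{ex:standard}
Let $\Gamma$ be a group. We regard the group algebra $R=\F_p\Gamma$ as the
space of finitely supported functions $\Gamma\to\F_p$, so that
$(\gamma v)(g)=v(\gamma^{-1}g)$. The set
\[
X=\Big\{v\in R:\ \sum_{g\in\Gamma}v(g)=1\Big\}
\]
is an affine space containing $\Gamma$, and $\Gamma$ acts on it by left
multiplication. With the identity element $1$ as base point we obtain an
injective triple. It is usually far from regular, because the orbit of
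the base point is only $\Gamma$.
\end{example}

\section{Coverings of affine triples}

In this section we show how to enlarge an affine triple so that some of
its orbits are merged while the acting group grows only by abelian
layers.

Let $J$ be a commutative associative algebra with $J^3=0$. The operation
\[
x\circ y=x+y+xy
\]
makes $J$ into an abelian group with neutral element $0$, the
\textit{adjoint group} $J^\circ$. Suppose that a group $A$ acts on $J$ by
algebra automorphisms, written $x\mapsto a\cdot x$. Then
$J^\circ\rtimes A$ acts on $J$ by
\begin{equation}\label{eq:action}
(x,a)*y=x\circ(a\cdot y)=x+\big(a\cdot y+x(a\cdot y)\big).
\end{equation}
The expression in the large brackets is linear in $y$, so this action is
affine with respect to the addition of $J$.

\begin{definition}\label{def:cover}
Let $\T=(A,V,\delta)$ be an affine triple. Suppose that
\begin{itemize}
\item[\rm(i)] $J$ is a commutative associative algebra on which $A$ acts by
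algebra automorphisms, $J^3=0$, and $J^\circ$ is an elementary abelian
$p$-group;
\item[\rm(ii)] $\pi\colon J^\circ\to V$ is a surjective group homomorphism
with $\pi(a\cdot x)=a\,\pi(x)$ for all $a\in A$ and $x\in J$.
\end{itemize}
Put
\[
\tilde A=\{(x,a)\in J^\circ\rtimes A:\ \pi(x)=\delta(a)\}
\quad\text{and}\quad\tilde\delta(x,a)=x.
\]
The triple $\tilde\T=(\tilde A,J,\tilde\delta)$ determined by the action
\eqref{eq:action} is called a \textit{covering} of $\T$. Its
\textit{projections} are $\pi$ and the homomorphism
$\theta\colon\tilde A\to A$, $(x,a)\mapsto a$.
\end{definition}

The set $\tilde A$ is indeed a group: it is the preimage of the subgroup
$B$ of Proposition~\ref{prop:fact} under the homomorphism
$J^\circ\rtimes A\to V\rtimes A$ induced by $\pi$. Observe that $\pi$ is a
homomorphism for the operation $\circ$, whereas $J$ is an
$\tilde A$-module under addition. Thus $\pi$ need not be linear.

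\begin{lemma}\label{lem:basic}
Let $\tilde\T$ be a covering of $\T$, with the notation of
Definition~\ref{def:cover}. Then:
\begin{itemize}
\item[\rm(i)] $\theta$ is surjective and its kernel is an elementary abelian
$p$-group;
\item[\rm(ii)] if $\T$ is injective, then so is $\tilde\T$;
\item[\rm(iii)] if $y\in J$ and $\pi(y)\in\delta(A)$, then
$y\in\tilde\delta(\tilde A)$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\pi$ is surjective, so is $\theta$, and
$\ker\theta\cong\ker\pi\le J^\circ$. If $(x,a)$ and $(x,a')$ both lie in
$\tilde A$, then $\delta(a)=\pi(x)=\delta(a')$, which gives (ii). Finally,
if $\pi(y)=\delta(a)$, then $(y,a)\in\tilde A$ and $\tilde\delta(y,a)=y$.
\end{proof}

A covering survives every enlargement of the triple that it covers.

\begin{lemma}\label{lem:extend}
Let $\T\le\T'$ be affine triples and let $\tilde\T$ be a covering of $\T$.
Then there is a covering $\tilde\T'$ of $\T'$ such that
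$\tilde\T\le\tilde\T'$ and the projections of $\tilde\T'$ extend those of
$\tilde\T$.
\end{lemma}

\begin{proof}
Let $\T=(A,V,\delta)$ and $\T'=(A',V',\delta')$, and let $\tilde\T$ be
given by $J$ and $\pi$. Choose a set $\mathcal R$ of representatives for
the left cosets of $A$ in $A'$ with $1\in\mathcal R$, and form the
$A'$-module
\[
J'=(\F_pA'\otimes_{\F_pA}J)\oplus V'
  =\Big(\bigoplus_{r\in\mathcal R}r\otimes J\Big)\oplus V'.
\]
Make $J'$ an algebra by putting $(r\otimes x)(r\otimes y)=r\otimes xy$,
and declaring all products between different summands, and all products
within $V'$, to be zero. If $a'\in A'$ and $a'r=r'a$ with
$r,r'\in\mathcal R$ and $a\in A$, then $a'$ sends $r\otimes x$ to
$r'\otimes(a\cdot x)$. Hence $A'$ acts on $J'$ by algebra automorphisms.
The algebra $J'$ is commutative, its cube is zero, and its adjoint group
is the direct sum of $V'$ and copies of $J^\circ$. So
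Definition~\ref{def:cover}(i) holds.

Define
\[
\pi'\Big(\sum_r r\otimes x_r+v\Big)=\sum_r r\,\pi(x_r)+v
\qquad(x_r\in J,\ v\in V').
\]
By the description of the adjoint group, $\pi'$ is a homomorphism from
$(J')^\circ$ onto $V'$. It is equivariant because, in the notation above,
\[
r'\pi(a\cdot x)=r'a\,\pi(x)=a'r\,\pi(x).
\]
Thus $J'$ and $\pi'$ define a covering $\tilde\T'$ of $\T'$.

Identify $J$ with the $A$-invariant subalgebra $1\otimes J$. Then
$J^\circ\rtimes A$ is a subgroup of $(J')^\circ\rtimes A'$, and the two
actions \eqref{eq:action} of this subgroup agree on $J$. As $\pi'$ extends
$\pi$ and $\delta'$ extends $\delta$, we get $\tilde\T\le\tilde\T'$, with
compatible projections.
\end{proof}

We next describe the non-linear mappings that will be turned into
projections. A mapping $q\colon V\to W$ of vector spaces is
\textit{quadratic} if
\[
\beta(v,v')=q(v+v')-q(v)-q(v')
\]
is bilinear. This implies $q(0)=0$, and it includes all linear mappings.

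\begin{definition}
A \textit{quadratic morphism} between affine triples $(\Gamma,V,\delta)$
and $(\Gamma,W,\eta)$ with the same group $\Gamma$ is a quadratic mapping
$q\colon V\to W$ such that $q(\gamma*v)=\gamma*q(v)$ for all
$\gamma\in\Gamma$ and $v\in V$.
\end{definition}

\begin{proposition}\label{prop:quad}
Let $q$ be a quadratic morphism from $\T=(\Gamma,V,\delta)$ to
$\mathcal U=(\Gamma,W,\eta)$. Then there is a covering $\tilde{\mathcal U}$
of $\mathcal U$ such that $\T\le\tilde{\mathcal U}$, the projection $\pi$
restricts to $q$ on $V$, and the projection $\theta$ restricts to the
identity on $\Gamma$.
\end{proposition}

\begin{proof}
Let $\beta$ be the symmetric bilinear mapping associated with $q$. The
equivariance of $q$ reads
$q(\delta(\gamma)+\gamma v)=\eta(\gamma)+\gamma q(v)$. Putting $v=0$, and
then subtracting the resulting equation, we obtain
\begin{equation}\label{eq:equiv}
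q(\delta(\gamma))=\eta(\gamma)\quad\text{and}\quad
q(\gamma v)+\beta(\delta(\gamma),\gamma v)=\gamma q(v).
\end{equation}
The term $\beta(\delta(\gamma),\gamma v)$ is linear in $v$, so the second
equation implies
\begin{equation}\label{eq:beta}
\beta(\gamma v,\gamma v')=\gamma\beta(v,v').
\end{equation}

On the vector space $J=V\oplus W$ define
\begin{align*}
(v,w)(v',w')&=\big(0,-\beta(v,v')\big),\\
\pi(v,w)&=q(v)+w,\\
\gamma\cdot(v,w)&=\big(\gamma v,\ \gamma w+\beta(\delta(\gamma),\gamma v)\big).
\end{align*}
The multiplication is commutative, and all products of three elements
vanish. Since
\[
\pi\big((v,w)\circ(v',w')\big)=q(v+v')+w+w'-\beta(v,v')
=\pi(v,w)+\pi(v',w'),
\]
the bijection $\sigma\colon(v,w)\mapsto(v,\pi(v,w))$ is an isomorphism from
$J^\circ$ onto the additive group $V\oplus W$. Therefore $J^\circ$ is
elementary abelian and $\pi$ is a surjective homomorphism.

By \eqref{eq:equiv} we have $\pi(\gamma\cdot x)=\gamma\pi(x)$ for all
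$x\in J$. Thus $\sigma$ transforms the mappings $x\mapsto\gamma\cdot x$
into the diagonal action of $\Gamma$ on $V\oplus W$, so these mappings form
an action. They are linear by their definition and multiplicative by
\eqref{eq:beta}. Hence $J$ and $\pi$ define a covering
$\tilde{\mathcal U}=(\tilde\Gamma,J,\tilde\eta)$ of $\mathcal U$.

It remains to embed $\T$. For $\gamma\in\Gamma$ put
$\iota(\gamma)=\big((\delta(\gamma),0),\gamma\big)$. The first equation of
\eqref{eq:equiv} shows that $\iota(\gamma)\in\tilde\Gamma$. For $v\in V$ we
have
\begin{equation}\label{eq:embed}
\iota(\gamma)*(v,0)
=(\delta(\gamma),0)\circ\big(\gamma v,\beta(\delta(\gamma),\gamma v)\big)
=(\delta(\gamma)+\gamma v,\,0).
\end{equation}
With $v=\delta(\gamma')$ this gives
$\iota(\gamma)\iota(\gamma')=\iota(\gamma\gamma')$. So $\iota$ is a
homomorphism, and $\theta\iota$ is the identity. Identify $\Gamma$ with
$\iota(\Gamma)$ and $V$ with $V\oplus0$. Then \eqref{eq:embed} says that
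$\T\le\tilde{\mathcal U}$, and $\pi(v,0)=q(v)$.
\end{proof}

Now consider an infinite sequence of quadratic morphisms
\[
\T_0\xrightarrow{\ q_0\ }\T_1\xrightarrow{\ q_1\ }\T_2
\xrightarrow{\ q_2\ }\cdots,\qquad \T_n=(\Gamma,V_n,\delta_n).
\]
We call it a \textit{collapsing sequence} for $\Gamma$ if every $\T_n$ is
injective and, for every $n$ and every $v\in V_n$, there is $m>n$ with
\[
q_{m-1}\cdots q_{n+1}q_n(v)\in\delta_m(\Gamma).
\]
The three preceding results convert such a sequence into a regular
triple.

\begin{proposition}\label{prop:limit}
Suppose that $\Gamma$ has a collapsing sequence. Then there is a regular
affine triple $(A,M,\delta)$ with $A=P\rtimes\Gamma$, where $P$ is the union
of a chain $1=P_0\le P_1\le P_2\le\cdots$ of normal subgroups of $A$ whose
factors $P_{k+1}/P_k$ are elementary abelian $p$-groups.
\end{proposition}

\begin{proof}
We construct triples $\T_{k,n}=(A_{k,n},V_{k,n},\delta_{k,n})$ for
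$0\le k\le n$, with $\T_{n,n}=\T_n$, forming an array
\[
\begin{array}{ccccccc}
\T_{0,0}&\le&\T_{0,1}&\le&\T_{0,2}&\le&\cdots\\
&&\downarrow&&\downarrow&&\\
&&\T_{1,1}&\le&\T_{1,2}&\le&\cdots\\
&&&&\downarrow&&\\
&&&&\T_{2,2}&\le&\cdots
\end{array}
\]
with the following properties.
\begin{itemize}
\item[(a)] For $k<n$ the triple $\T_{k,n}$ is a covering of $\T_{k+1,n}$,
with projections $\pi_{k,n}$ and $\theta_{k,n}$.
\item[(b)] For $k<n$ the projections $\pi_{k,n+1}$ and $\theta_{k,n+1}$
extend $\pi_{k,n}$ and $\theta_{k,n}$.
\item[(c)] The projection $\pi_{n,n+1}$ extends $q_n$, and $\theta_{n,n+1}$
extends the identity mapping of $\Gamma$.
\end{itemize}
Suppose that columns $0,\dots,n$ have been constructed.
Proposition~\ref{prop:quad} gives a covering $\T_{n,n+1}$ of $\T_{n+1}$
which contains $\T_{n,n}$ and satisfies (c). For $k=n-1,\dots,0$ in turn,
apply Lemma~\ref{lem:extend} to the inclusion $\T_{k+1,n}\le\T_{k+1,n+1}$
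and the covering $\T_{k,n}$. This produces $\T_{k,n+1}$ and completes
column $n+1$.

Let $(A,M,\delta)$ be the union of the top row. Every $\T_n$ is injective,
so Lemma~\ref{lem:basic}(ii), applied up column $n$, shows that $\T_{0,n}$
is injective. Hence $\delta$ is injective.

To prove that $\delta$ is surjective, take $y\in M$. Then $y\in V_{0,n}$ for
some $n$, and the projections in column $n$ take $y$ to an element
$v\in V_n$. By (b) and (c), for each $m>n$ the projections in column $m$
take $y$ to $q_{m-1}\cdots q_n(v)\in V_m$. For a suitable $m$ this element
lies in $\delta_m(\Gamma)$. Applying Lemma~\ref{lem:basic}(iii) up column
$m$, we get $y\in\delta(A_{0,m})$. Thus the triple $(A,M,\delta)$ is regular.

Finally we describe $A$. Put $A_k=\bigcup_{n\ge k}A_{k,n}$, so that
$A_0=A$. By (b), the homomorphisms $\theta_{k,n}$ combine into a
homomorphism $\theta_k\colon A_k\to A_{k+1}$. Its kernel is the ascending
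union of the groups $\ker\theta_{k,n}$, so it is an elementary abelian
$p$-group by Lemma~\ref{lem:basic}(i). Let $P_0=1$, and for $k\ge1$ let $P_k$
be the kernel of $\theta_{k-1}\cdots\theta_0\colon A\to A_k$. Each $P_k$ is
normal in $A$, and $P_{k+1}/P_k$ embeds in $\ker\theta_k$.

The composite of the group projections in column $n$ is a homomorphism
$\chi_n\colon A_{0,n}\to\Gamma$. By (b) and (c), $\chi_{n+1}$ extends
$\chi_n$. We therefore obtain a homomorphism $\chi\colon A\to\Gamma$ which
is the identity on $A_{0,0}=\Gamma$, and so $A=P\rtimes\Gamma$ with
$P=\ker\chi$. Now $\ker\chi_n=P_n\cap A_{0,n}$, and taking the union over
$n$ gives $P=\bigcup_nP_n$.
\end{proof}

\section{The realisation theorem}

We now determine the countable groups to which
Proposition~\ref{prop:limit} applies. Let $R=\F_p\Gamma$ and $X\subseteq R$
be as in Example~\ref{ex:standard}, and let $\Gamma$ act diagonally on the
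affine space $Y=X\times R$.

We say that a mapping between such spaces has \textit{degree at most two}
if it is the restriction of a mapping
$x\mapsto k+\ell(x)+b(x,x)$ of the ambient vector spaces, with $k$
constant, $\ell$ linear and $b$ bilinear. If any point and its image are
taken as origins, such a mapping becomes quadratic, with associated
bilinear mapping $b(v,v')+b(v',v)$.

The next lemma moves one prescribed point of $X$ into $\Gamma$.

\begin{lemma}\label{lem:move}
Suppose that every element of finite order in $\Gamma$ is a $p$-element,
and let $c\in X$. Then there is a mapping $\varphi_c\colon X\to X$ such that
\begin{itemize}
\item[\rm(i)] $\varphi_c$ is a composite of finitely many
$\Gamma$-equivariant mappings of degree at most two between the spaces $X$
and $Y$;
\item[\rm(ii)] $\varphi_c$ fixes every element of $\Gamma$, and
$\varphi_c(c)\in\Gamma$.
\end{itemize}
\end{lemma}

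\begin{proof}
If $c\in\Gamma$, take the identity mapping. Otherwise the support $S$ of
$c$ has at least two elements. List all pairs $(s,\lambda)$ with $s\in S$
and $\lambda\in\F_p\setminus\{c(s)\}$ as
$(s_1,\lambda_1),\dots,(s_d,\lambda_d)$, beginning with a pair for which
$\lambda_1=0$. Put $\mu_i=(c(s_i)-\lambda_i)^{-1}$.

For $v,w\in R$ and $s\in\Gamma$ define $v_s\in R$ and $v\odot w\in R$ by
\[
v_s(g)=v(gs)\quad\text{and}\quad(v\odot w)(g)=v(g)w(g).
\]
The first operation is linear, the second is bilinear, and both commute
with left multiplication by $\Gamma$. Consider the mappings
\begin{align*}
h_1&\colon X\to Y,& v&\mapsto(v,\ \mu_1v_{s_1}),\\
h_i&\colon Y\to Y,&(v,w)&\mapsto
   \big(v,\ \mu_i(w\odot v_{s_i}-\lambda_iw)\big)\qquad(2\le i\le d),\\
h_{d+1}&\colon Y\to X,&(v,w)&\mapsto v+w(1-c),
\end{align*}
where the last product is taken in the group algebra. The coefficients of
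$1-c$ have sum zero, so $h_{d+1}$ does take values in $X$. All these
mappings are equivariant and have degree at most two. Their composite is
\[
\varphi_c(v)=v+D_v(1-c),\quad\text{where}\quad
D_v(g)=\prod_{i=1}^d\mu_i\big(v(gs_i)-\lambda_i\big).
\]
If $v(gs)=c(s)$ for all $s\in S$, then every factor of $D_v(g)$ equals
$1$. Otherwise one of the factors vanishes.

If $v\in\Gamma$, then $v$ cannot be non-zero on the whole of $gS$, because
$|S|\ge2$. So $D_v=0$ and $\varphi_c(v)=v$.

Now let $v=c$, and suppose that $D_c(g)\ne0$. Then $c(gs)=c(s)$ for all
$s\in S$, and in particular $gS=S$. Thus the finite set $S$ is a union of
right cosets of $\langle g\rangle$, and $c$ is constant on each of them.
It follows that $g$ has finite order, which must be a power of $p$. If
$g\ne1$, then each coset contributes $0$ to the sum of the coefficients of
$c$, contrary to $c\in X$. Hence $D_c$ vanishes outside $g=1$, where it
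takes the value $1$. So $D_c$ is the identity of $R$, and
$\varphi_c(c)=c+(1-c)=1$.
\end{proof}

\begin{proposition}\label{prop:collapse}
Let $\Gamma$ be a countable group in which every element of finite order
is a $p$-element. Then $\Gamma$ has a collapsing sequence.
\end{proposition}

\begin{proof}
The set $X$ is countable. We can therefore choose a sequence
$(k_i,x_i)_{i\ge0}$ with $0\le k_i\le i$ and $x_i\in X$ in which every pair
$(k,x)$ with $k\ge0$ and $x\in X$ occurs.

Let $X_0,X_1,\dots$ be copies of $X$. We define $f_i\colon X_i\to X_{i+1}$
recursively. Regard $x_i$ as a point of $X_{k_i}$, let
$c_i=f_{i-1}\cdots f_{k_i}(x_i)\in X_i$, with $c_i=x_i$ if $k_i=i$, and put
$f_i=\varphi_{c_i}$.

Replace each $f_i$ by its factors from Lemma~\ref{lem:move}(i). We obtain
an infinite sequence of equivariant mappings of degree at most two. In
each space take the image of $1\in X_0$ as the base point. The spaces then
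become affine triples, and the mappings become quadratic morphisms. By
Lemma~\ref{lem:move}(ii) the base point of every $X_i$ is $1$, and its orbit
is $\Gamma$.

An element of $\Gamma$ which fixes the base point of some space also fixes
the point $1$ in a later copy of $X$, so it is trivial. Thus all the
triples are injective. Finally, any point of any of the spaces is mapped
to a point $x$ of some $X_k$. If $(k_i,x_i)=(k,x)$, then its image in
$X_{i+1}$ is $\varphi_{c_i}(c_i)$, which lies in the orbit of the base
point.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:real}
For a prime $p$ and a countable group $\Gamma$ the following statements
are equivalent:
\begin{itemize}
\item[\rm(i)] Every element of finite order in $\Gamma$ is a $p$-element.
\item[\rm(ii)] The group $\Gamma$ has a collapsing sequence over $\F_p$.
\item[\rm(iii)] There is a regular affine triple $(A,M,\delta)$ over $\F_p$
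with $A=P\rtimes\Gamma$, where $P$ is the union of a chain
$1=P_0\le P_1\le\cdots$ of normal subgroups of $A$ whose factors are
elementary abelian $p$-groups.
\item[\rm(iv)] The group $\Gamma$ is the quotient of a regular group of
affine transformations over $\F_p$ by a normal $p$-subgroup.
\item[\rm(v)] There are a group $G$ with an exact triple factorisation
$G=AB=AM=BM$ of characteristic $p$, and a normal $p$-subgroup $T$ of $G$,
such that $M\le T$ and $G/T\cong\Gamma$.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:collapse}, (i) implies (ii), and by
Proposition~\ref{prop:limit}, (ii) implies (iii). In (iii) the exponent of
$P_k$ divides $p^k$, so $P$ is a $p$-group and (iv) follows. If
$(A,M,\delta)$ is a regular triple and $P$ is a normal $p$-subgroup of $A$
with $A/P\cong\Gamma$, then Proposition~\ref{prop:fact} gives (v) with
$G=M\rtimes A$ and $T=MP$.

Assume (v), and suppose that (i) fails. Then $\Gamma$ has an element of
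prime order $l\ne p$. Since $G=AT$, the group $A$ maps onto $\Gamma$, and
the kernel is a $p$-group. Hence $A$ has a subgroup $C$ of order $l$. As
$B$ is a complement to $M$ in $G$, both $C$ and $B\cap CM$ are complements
to $M$ in $CM$. Since $l$ is invertible in $\F_p$, we have $H^1(C,M)=0$, so
these complements are conjugate. Thus $C\le B^m$ for some $m\in M$.
Writing $m=ba$ with $b\in B$ and $a\in A$, we obtain
\[
C\le A\cap B^m=A\cap B^a=(A\cap B)^a=1,
\]
a contradiction.
\end{proof}

\begin{remark}
In (iii) the groups $MP_k$ are periodic and soluble, and therefore locally
finite. So the subgroup $T$ in (v) can be chosen to be a locally finite
$p$-group. Both $A$ and $B$ map onto $G/T$, because $G=AM=BM$.
\end{remark}

A regular triple $(A,M,\delta)$ makes $M$ into a left brace whose
multiplicative group is isomorphic to $A$, the product of $\delta(a)$ and
$\delta(b)$ being $\delta(ab)$. In that language Theorem~\ref{thm:real} has
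the following consequence.

\begin{corollary}
For every prime $p$ and every countable torsion-free group $\Gamma$ there is
a left brace whose additive group is an elementary abelian $p$-group and
whose multiplicative group is a split extension of a locally finite
$p$-group by $\Gamma$.
\end{corollary}

\section{The finite rank case}

The infinite cyclic group satisfies condition (i) of
Theorem~\ref{thm:real} for every prime. This disproves the rank formula.

\begin{theorem}\label{thm:counter}
For every prime $p$ there is a hyperabelian and locally soluble group $G$,
an extension of a locally finite $p$-group by an infinite cyclic group,
with isomorphic subgroups $A$ and $B$ such that
\[
G=AB,\qquad A\cap B=1,\qquad r_0(G)=r_0(A)=r_0(B)=1.
\]
\end{theorem}

\begin{proof}
Take the triple $(A,M,\delta)$ of Theorem~\ref{thm:real}(iii) for
$\Gamma=\Z$, and let $G=M\rtimes A$ and $B$ be as in
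Proposition~\ref{prop:fact}. Then $G=AB$, $A\cap B=1$ and $B\cong A$. The
subgroup $T=MP$ is a locally finite $p$-group, and
$G/T\cong A/P\cong\Z$. Hence $G$, $A$ and $B$ all have torsion-free
rank~$1$. The series
\[
1\le M\le MP_1\le MP_2\le\cdots\le T\le G
\]
is an ascending series of normal subgroups with abelian factors, so $G$ is
hyperabelian. Every finite subset of $G$ lies in one of the soluble
subgroups $MP_k\Gamma$, so $G$ is locally soluble.
\end{proof}

This one example suffices to determine all possible ranks.

\begin{theorem}\label{thm:range}
For non-negative integers $g$, $a$, $b$, $c$ the following statements are
equivalent:
\begin{itemize}
\item[\rm(i)] $c\le\min\{a,b\}$ and $\max\{a,b\}\le g\le a+b-c$.
\item[\rm(ii)] There is a product $G=AB$ with $r_0(G)=g$, $r_0(A)=a$,
$r_0(B)=b$ and $r_0(A\cap B)=c$.
\item[\rm(iii)] There is a product as in {\rm(ii)} in which $G$ is
hyperabelian and locally soluble and $A\cap B\cong\Z^c$.
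\end{itemize}
\end{theorem}

\begin{proof}
Statement (iii) contains (ii). The rank of a subgroup does not exceed the
rank of the group, so (ii) and \eqref{eq:ineq} imply (i).

Assume (i), and put $k=a+b-c-g\ge0$. Let $G_0=A_0B_0$ be a group given by
Theorem~\ref{thm:counter}, and form the direct products
\begin{align*}
G&=G_0^{\,k}\times\Z^c\times\Z^{g-b}\times\Z^{g-a},\\
A&=A_0^{\,k}\times\Z^c\times\Z^{g-b}\times\{0\},\\
B&=B_0^{\,k}\times\Z^c\times\{0\}\times\Z^{g-a}.
\end{align*}
Then $G=AB$ and $A\cap B\cong\Z^c$, and $G$ is hyperabelian and locally
soluble. The ranks of $G$, $A$ and $B$ are $k+c+2g-a-b=g$, $k+c+g-b=a$ and
$k+c+g-a=b$, respectively.
\end{proof}

If exactness and the solubility conditions are given up, the rank formula
also fails for a finitely generated group, and there is a short
example.

\begin{example}
Let $A$ be the group of permutations of $\Z$ generated by the shift
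$t\colon n\mapsto n+1$ and the transposition $(0\;1)$. Then
$A=F\rtimes\langle t\rangle$, where $F$ is the locally finite group of all
permutations of finite support. Let $V$ be the $\F_2A$-module of finite
subsets of $\Z$ under symmetric difference. With $N=\{0,1,2,\dots\}$, the
subsets $Z\subseteq\Z$ that differ from $N$ in finitely many elements form
an affine space over $V$, on which $A$ acts affinely. Take $N$ as the base
point, and put
\[
i(Z)=|Z\setminus N|-|N\setminus Z|.
\]
The group $F$ preserves $i$ and is transitive on each of its level sets,
while $i(tZ)=i(Z)-1$. Hence $A$ is transitive, and the stabiliser of $N$
lies in $F$. By Proposition~\ref{prop:fact}, the three-generator group
$G=V\rtimes A$ is a product $AB$ with $r_0(G)=r_0(A)=r_0(B)=1$ and
$r_0(A\cap B)=0$.
\end{example}

The proof of Proposition~\ref{prop:limit} uses one abelian layer for each
term of an infinite sequence, so it gives no bound on the derived length
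of $P$. The following two problems are not settled by our results.

\begin{problem}
Decide whether the rank formula \eqref{eq:rank} holds for every soluble
product $G=AB$ of finite torsion-free rank.
\end{problem}

\begin{problem}
Determine the countable groups $\Gamma$ for which the subgroup $P$ in
Theorem~\ref{thm:real}(iii) can be chosen to be soluble.
\end{problem}

\end{document}
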